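# A short proof that quasi-log canonical pairs are Du Bois

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino and Liu proved that every quasi-log canonical pair has Du Bois singularities. Their proof rests on a canonical bundle formula for reducible varieties, which comes from variations of mixed Hodge structure. We prove the theorem in full generality using only resolution of singularities, the Ambro–Fujino form of Kollár's torsion-freeness and vanishing theorem, and Kovács's splitting criterion. The new step is one application of the vanishing theorem over a resolution of the base.

## 1. Introduction

Schemes are separated and of finite type over $\mathbb C$. A variety is a reduced scheme; it need not be irreducible or equidimensional. We write qlc for quasi-log canonical and snc for simple normal crossing.

**Theorem 1** (Fujino–Liu [FL2, Theorem 1.1]). *If $[X,\omega]$ is a qlc pair, then $X$ has Du Bois singularities.*

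### Previous proofs

Kollár and Kovács [KK] proved that log canonical singularities and unions of log canonical centers are Du Bois. They use the minimal model program, which is not available for general qlc pairs.

The proof of Fujino and Liu is, to my knowledge, the only one that covers all qlc pairs. It first reduces to irreducible $X$, and then to normal $X$ by the normalization theorem of [FL1]. It then applies Fujino's structure theorem [F3, Theorem 1.7], which writes the pullback of $\omega$ to a resolution as $K+B+M$ with $M$ relatively nef. This last theorem carries most of the difficulty. It needs the theory of basic slc-trivial fibrations [F3] and the semipositivity theorem for variations of mixed Hodge structure [FF].

Park [P] later gave a proof using Saito's mixed Hodge modules. His statement covers the qlc pairs that arise from a sub-log canonical $\mathbb Q$-pair on a normal variety, together with unions of their qlc centers.

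### What is new

We give a direct proof of the following splitting. Theorem 1 follows from it by induction on dimension.

**Theorem 2.** *Let $[X,\omega]$ be a qlc pair and let $Z$ be the union of its qlc centers. Let $p\colon X'\to X$ be the blow-up of any coherent ideal whose zero set is nowhere dense, and put $E=p^{-1}(Z)_{\rm red}$. Then the natural map*
$$\rho\colon \mathcal I_Z\longrightarrow Rp_*\mathcal I_E$$
*has a left inverse in the derived category.*

To split $\rho$, it is enough to map $\mathcal I_E$ to a sheaf $\mathcal F$ on $X'$ such that $\mathcal I_Z\to Rp_*\mathcal F$ is an isomorphism. Fujino and Liu take $\mathcal F$ to be a line bundle. They need the canonical bundle formula to construct it and to apply Kawamata–Viehweg vanishing to it. We instead take $\mathcal F$ to be the direct image of an adjoint line bundle on the snc variety that defines the qlc structure. Kollár-type vanishing applies to such a sheaf directly.

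As a result, the proof uses no canonical bundle formula, variations of Hodge structure, Hodge modules or minimal model program. It also needs no reduction to irreducible or normal $X$. Apart from resolution of singularities and formal properties of the Du Bois complex, we quote only Theorems A and B below. Both rest on ordinary mixed Hodge theory. Both already underlie [FL2], the first through adjunction and the second through its version for pairs.

The new argument is in Section 4. Section 3 reproves the standard facts about qlc pairs that we need, so no result from the theory of quasi-log schemes is assumed.

Several ideas are borrowed. Induction through a splitting of $\mathcal I_Z$ is due to Kollár and Kovács [KK]. The decomposition $Y=S+T$ below comes from Ambro's proof of adjunction [A]. In [FL1], the map $T\to X$ is factored through the normalization of $X$, whereas we factor it through a resolution. The acyclicity of direct images of adjoint sheaves under birational maps of the base goes back to Kollár [Kol1].

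## 2. Definitions and quoted results

### Strata

A *stratum* of a reduced snc divisor is an irreducible component of an intersection of one or more of its components. For an $\mathbb R$-divisor $D$, we write $D^{=1}$ and $D^{<1}$ for the parts with coefficients $=1$ and $<1$, and $\{D\}$ for the fractional part. We use two elementary facts; for the second, see [Kol2, §2.1].

* **(S1)** Let $P_1,\dots,P_k$ be components of an snc divisor $\Sigma$, and let $C$ be a component of $P_1\cap\dots\cap P_k$. Then no other component of $\Sigma$ contains $C$.
* **(S2)** Let $D$ be an $\mathbb R$-divisor with snc support and coefficients $\le1$ on a smooth variety $M$. Then every divisor over $M$ has discrepancy $\ge -1$ with respect to $(M,D)$. The centers of those with discrepancy $-1$ are exactly the strata of $D^{=1}$.

### Qlc pairs

Let $\omega$ be an $\mathbb R$-Cartier divisor or an $\mathbb R$-line bundle on a scheme $X$. A *qlc structure* on $[X,\omega]$ is a quadruple $(M,D,Y,f)$ of the following kind. The pair $(M,D)$ is as in (S2), $Y$ is a union of components of $D^{=1}$, and $f\colon Y\to X$ is proper. With
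$$A=\lceil -D^{<1}\rceil\ \ge 0,$$
we require that

* $(K_M+D)|_Y\sim_{\mathbb R}f^*\omega$, and
* the natural map $\mathcal O_X\to f_*\mathcal O_Y(A)$ is an isomorphism.

A *qlc pair* is a pair $[X,\omega]$ with such a structure. This is [FL2, Definition 2.1] written on the ambient space: the globally embedded snc pair there is $(Y,(D-Y)|_Y)$, and components of $D$ that miss $Y$ may be discarded.

The second condition implies that $X$ is reduced and $f$ is surjective. A *qlc stratum* is the $f$-image of a stratum of $D^{=1}$ contained in $Y$. It is a *qlc center* if it is not an irreducible component of $X$. The union $Z$ of the qlc centers is closed and nowhere dense in $X$, and we give it the reduced structure.

We will also use the divisor
$$\Gamma=D+A-Y=(D^{=1}-Y)+\{D\}.$$
It has coefficients in $[0,1]$ and no component in common with $Y$.

### Torsion-freeness and vanishing

We need only two kinds of snc pairs $(V,\Delta)$. Let $M$ be smooth, and let $B$ be an $\mathbb R$-divisor on $M$ with snc support and coefficients in $[0,1]$.

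* The pair $(M,B)$. Its strata are the components of $M$ and the strata of $B^{=1}$.
* The pair $(V,B|_V)$, where $V$ is a reduced divisor with no component in common with $B$, and $V+B$ has snc support. Its strata are the strata of $V+B^{=1}$ contained in $V$.

**Theorem A** (Ambro [A, Theorem 3.2], Fujino [F1, Theorem 1.1], after Kollár [Kol1]). *Let $(V,\Delta)$ be such a pair and let $h\colon V\to W$ be a proper morphism to a variety. Let $L$ be a Cartier divisor on $V$ with*
$$L-(K_V+\Delta)\sim_{\mathbb R}h^*H$$
*for an $\mathbb R$-Cartier divisor $H$ on $W$. Let $q\ge0$.*

1. *Every associated point of $R^qh_*\mathcal O_V(L)$ is the generic point of the image of a stratum of $(V,\Delta)$.*
2. *If $p\colon W\to U$ is a projective morphism to a variety and $H$ is $p$-ample, then $R^ip_*R^qh_*\mathcal O_V(L)=0$ for all $i>0$.*

We use part 1 in the following form. If no stratum maps into a closed set $W_0\subset W$, then every map from a coherent sheaf supported in $W_0$ to $R^qh_*\mathcal O_V(L)$ is zero.

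### Du Bois singularities

A variety $X$ is *Du Bois* if the natural map $\mathcal O_X\to\underline\Omega^0_X$ is a quasi-isomorphism. Smooth varieties and snc divisors are Du Bois.

**Theorem B** (Kovács [Kov1, Theorem 2.3]; see also [Kol2, Corollary 6.24]). *A variety $X$ is Du Bois if $\mathcal O_X\to\underline\Omega^0_X$ has a left inverse in the derived category.*

The following formal consequence is [KK, Theorem 1.6]. We include a proof.

**Lemma 3.** *Let $p\colon X'\to X$ be a proper morphism of varieties. Let $Z\subset X$ be a reduced closed subscheme and put $E=p^{-1}(Z)_{\rm red}$. Suppose that $X'$, $E$ and $Z$ are Du Bois, and that $\rho\colon\mathcal I_Z\to Rp_*\mathcal I_E$ has a left inverse. Then $X$ is Du Bois.*

*Proof.* There is a morphism of distinguished triangles, functorial in the pair $(X,Z)$ (see [Kol2, §6.1]):
$$
\begin{array}{cccccc}
\mathcal I_Z&\to&\mathcal O_X&\to&\mathcal O_Z&\xrightarrow{+1}\\
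\downarrow{\scriptstyle\alpha}&&\downarrow{\scriptstyle\beta}&&\downarrow{\scriptstyle\gamma}\\
\underline\Omega^0_{X,Z}&\to&\underline\Omega^0_X&\to&\underline\Omega^0_Z&\xrightarrow{+1}
\end{array}
$$
The same diagram for $(X',E)$ gives $\mathcal I_E\simeq\underline\Omega^0_{X',E}$. Hence $\rho$ factors through $\alpha$, and so $\alpha$ has a left inverse.

Since $\gamma$ is an isomorphism, the four lemma shows that $\operatorname{Hom}(K,\beta)$ is injective for every complex $K$. Take $K=\operatorname{Cone}(\beta)[-1]$. Then the canonical map $K\to\mathcal O_X$ is zero, so $\beta$ has a left inverse. Theorem B applies. ∎

## 3. Two standard lemmas

Fix a qlc pair $[X,\omega]$, and let $Z$ be the union of its qlc centers. Fix also a coherent ideal $J\subset\mathcal O_X$ whose zero scheme $V(J)$ is nowhere dense.

The first lemma says that we may pass to a log resolution of the ambient space; compare [F2, Proposition 6.3.1].

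**Lemma 4.** *There is a qlc structure $(M,D,Y,f)$ on $[X,\omega]$, with a decomposition $Y=S+T$ into unions of components, such that:*

**(a)** *$f(S)=Z$, and every stratum of $(T,\Gamma|_T)$ maps onto an irreducible component of $X$.*

**(b)** *$J\mathcal O_T=\mathcal O_T(-G)$ for an effective divisor $G$ on $M$. This divisor has no component in common with $D^{=1}-S$, and $\operatorname{Supp}D\cup\operatorname{Supp}G$ is snc.*

*Proof.* Let $(M_0,D_0,Y_0,f_0)$ be the given structure, and put $A_0=\lceil-D_0^{<1}\rceil$. Regard $f_0^{-1}(Z)$ and $f_0^{-1}(V(J))$ as closed subschemes of $M_0$.

By Hironaka [H], there is a projective birational morphism $\mu\colon M\to M_0$, with $M$ smooth, under which these two subschemes pull back to divisors. We may arrange that these divisors, the exceptional locus and $\mu^{-1}(\operatorname{Supp}D_0)$ all lie in one snc divisor $\Sigma$. Define:

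* $D$ by $K_M+D=\mu^*(K_{M_0}+D_0)$ and $\mu_*D=D_0$;
* $Y$ as the sum of the components of $D^{=1}$ that map into $Y_0$;
* $S$ as the sum of the components of $D^{=1}$ that map into $f_0^{-1}(Z)$;
* $G$ as the pullback of $f_0^{-1}(V(J))$.

Put $T=Y-S$ and $f=f_0\circ\mu|_Y$.

By (S2), $D$ has coefficients $\le1$, and the $\mu$-images of the strata of $D^{=1}$ are exactly the strata of $D_0^{=1}$. The preimages of $Y_0$ and of $f_0^{-1}(Z)$ are unions of components of $\Sigma$. So (S1) gives the following.

> $(*)$ A stratum of $D^{=1}$ that maps into $Y_0$ lies in $Y$, and is not a stratum of $D^{=1}-Y$. A stratum of $D^{=1}$ that maps into $f_0^{-1}(Z)$ lies in $S$, and is not a stratum of $D^{=1}-S$.

*Proof of (a).* Each qlc center is the image of a stratum of $D^{=1}$, which lies in $S$ by $(*)$. Hence $f(S)=Z$.

A stratum $C$ of $(T,\Gamma|_T)$ is a stratum of $T+\Gamma^{=1}=D^{=1}-S$. By $(*)$, $f(C)\not\subset Z$. Since $f(C)=f_0(\mu(C))$ is a qlc stratum of the given structure, it is a component of $X$.

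*Proof of (b).* No component of $D^{=1}-Y$ lies in $G$, because $G$ maps into $Y_0$. No component of $T$ lies in $G$, by (a) and because $V(J)$ is nowhere dense. The other assertions hold by construction.

*The quadruple is a qlc structure.* Clearly $(K_M+D)|_Y\sim_{\mathbb R}f^*\omega$. It remains to show that pullback gives an isomorphism $\mathcal O_{Y_0}(A_0)\simeq\mu_*\mathcal O_Y(A)$.

We first check that $A\ge\mu^*A_0$. Let $P$ be a prime divisor with coefficient $a>0$ in $\mu^*A_0$ and coefficient $d$ in $D$. Then $\mu(P)\subset\operatorname{Supp}A_0$, so by (S1), $\mu(P)$ is not a stratum of $D_0^{=1}=(D_0+A_0)^{=1}$. Applying (S2) to $(M_0,D_0+A_0)$ gives $d+a<1$. Hence $d<1$ and, as $a$ is an integer, $a\le\lceil-d\rceil$.

Thus $A-\mu^*A_0$ is effective and exceptional, and $\mu_*\mathcal O_M(A)=\mathcal O_{M_0}(A_0)$. We obtain an exact sequence
$$\mathcal O_{M_0}(A_0)\xrightarrow{\ r\ }\mu_*\mathcal O_Y(A)\xrightarrow{\ \delta\ }R^1\mu_*\mathcal O_M(A-Y).$$
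We have
$$A-Y-(K_M+\Gamma)=-\mu^*(K_{M_0}+D_0),$$
and by $(*)$ no stratum of $(M,\Gamma)$ maps into $Y_0$. Theorem A(1) gives $\delta=0$, so $r$ is surjective.

The map $r$ factors through $\mathcal O_{Y_0}(A_0)\to\mu_*\mathcal O_Y(A)$. This map is injective, since $Y$ surjects onto the reduced scheme $Y_0$ and $A$ contains no component of $Y$. It is therefore an isomorphism. ∎

From now on we use the structure given by Lemma 4. Put
$$L=(A-S)|_T .$$
Since $K_T+\Gamma|_T=(K_M+D+A-S)|_T$, we have
$$L-(K_T+\Gamma|_T)\sim_{\mathbb R}-(f|_T)^*\omega. \tag{1}$$

The second lemma is a case of Ambro's adjunction theorem ([A, Theorem 4.4], [F2, Theorem 6.3.5]).

**Lemma 5.** *Pullback of functions gives an isomorphism $\mathcal I_Z\simeq f_*\mathcal O_T(L)$, and $[Z,\omega|_Z]$ is a qlc pair.*

*Proof.* Push forward the sequence $0\to\mathcal O_T(L)\to\mathcal O_Y(A)\to\mathcal O_S(A)\to0$ to get
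$$0\to f_*\mathcal O_T(L)\to\mathcal O_X\xrightarrow{\ r\ }f_*\mathcal O_S(A)\xrightarrow{\ \delta\ }R^1f_*\mathcal O_T(L).$$
The source of $\delta$ is supported in $Z$, and no stratum of $(T,\Gamma|_T)$ maps into $Z$. By (1) and Theorem A(1), $\delta=0$.

Since $S$ is reduced and $f(S)=Z$, the surjection $r$ factors as
$$\mathcal O_X\twoheadrightarrow\mathcal O_Z\hookrightarrow f_*\mathcal O_S\hookrightarrow f_*\mathcal O_S(A).$$
Hence $\ker r=\mathcal I_Z$ and $\mathcal O_Z\simeq f_*\mathcal O_S(A)$. The latter says that $(M,D,S,f|_S)$ is a qlc structure on $[Z,\omega|_Z]$. ∎

## 4. Proofs of the theorems

**Proof of Theorem 2.** Let $p$ be the blow-up of $J$, and write $J\mathcal O_{X'}=\mathcal O_{X'}(-F)$. Then $-F$ is $p$-ample. Take $S$, $T$, $G$ and $L$ as in Section 3.

By Lemma 4(b), the ideal $J\mathcal O_T$ is invertible. The universal property of the blow-up therefore factors $f|_T$ as
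$$T\xrightarrow{\ g\ }X'\xrightarrow{\ p\ }X,$$
where $g$ is proper and $g^*F=G|_T$. Define
$$\mathcal F=g_*\mathcal O_T(L).$$

*Step 1: $Rp_*\mathcal F\simeq\mathcal I_Z$.* By Lemma 4(b), $G$ has no component in common with $T+\Gamma^{=1}$. So for small $\varepsilon>0$, the pair $(T,(\Gamma+\varepsilon G)|_T)$ is an snc pair with coefficients in $[0,1]$. By (1),
$$L-\bigl(K_T+(\Gamma+\varepsilon G)|_T\bigr)\sim_{\mathbb R}g^*(-\varepsilon F-p^*\omega),$$
and $-\varepsilon F-p^*\omega$ is $p$-ample. Theorem A(2) with $q=0$ gives $R^ip_*\mathcal F=0$ for all $i>0$. Together with Lemma 5, this yields
$$Rp_*\mathcal F\simeq p_*\mathcal F=f_*\mathcal O_T(L)\simeq\mathcal I_Z .$$

*Step 2: a map $\mathcal I_E\to\mathcal F$.* The divisor $S|_T$ is reduced, because $S+T$ is snc. It is mapped into $E$ by $g$, because $f(S)=Z$. So a function vanishing on $E$ pulls back to a section of $\mathcal O_T(-S)$. Since $A\ge0$, we obtain
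$$\mathcal I_E\to g_*\mathcal O_T(-S)\subset g_*\mathcal O_T(L)=\mathcal F.$$

*Step 3: the splitting.* Consider the composite
$$\mathcal I_Z\xrightarrow{\ \rho\ }Rp_*\mathcal I_E\longrightarrow Rp_*\mathcal F\simeq\mathcal I_Z .$$
A morphism between sheaves in the derived category is determined by its effect on $\mathcal H^0$. On $\mathcal H^0$, the map $\mathcal I_Z\to p_*\mathcal F=f_*\mathcal O_T(L)$ is pullback of functions, which is exactly the isomorphism of Lemma 5. So the composite is the identity. ∎

**Proof of Theorem 1.** We use induction on $\dim X$, starting from the empty scheme. Let $Z$ be the union of the qlc centers. Then $\dim Z<\dim X$, and $[Z,\omega|_Z]$ is qlc by Lemma 5. So $Z$ is Du Bois by induction.

By Hironaka [H], a finite sequence of blow-ups with nowhere dense centers gives a morphism $p\colon X'\to X$ such that $X'$ is smooth and $E=p^{-1}(Z)_{\rm red}$ is a possibly empty snc divisor. Such a composite is the blow-up of a single ideal with nowhere dense zero set [St, Tag 080B].

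By Theorem 2, $\mathcal I_Z\to Rp_*\mathcal I_E$ has a left inverse. Since $X'$, $E$ and $Z$ are Du Bois, so is $X$ by Lemma 3. ∎

## 5. Two remarks

**Log canonical singularities.** Let $(X,\Delta)$ be log canonical with $\Delta\ge0$. Take a log resolution $f\colon Y\to X$ and write $K_Y+\Delta_Y=f^*(K_X+\Delta)$. The divisor $\lceil-\Delta_Y^{<1}\rceil$ is effective and exceptional. Hence
$$M=Y\times\mathbb A^1,\qquad D=Y\times\{0\}+\Delta_Y\times\mathbb A^1$$
give a qlc structure $(M,D,Y\times\{0\},f)$ on $[X,K_X+\Delta]$. The argument above therefore proves the Kollár–Kovács theorem that log canonical singularities are Du Bois, without the minimal model program or Hodge modules.

**Rational singularities.** Suppose that $[X,\omega]$ has no qlc centers. Then Theorem 2 says that $\mathcal O_X\to Rp_*\mathcal O_{X'}$ has a left inverse for a resolution $p$. By [Kov2, Theorem 1], $X$ has rational singularities. Fujino obtained this from the theory of basic slc-trivial fibrations [F3, Corollary 1.10].

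## References

[A] F. Ambro, *Quasi-log varieties*, Proc. Steklov Inst. Math. **240** (2003), 214–233.

[F1] O. Fujino, *Vanishing theorems*, in: Minimal models and extremal rays (Kyoto, 2011), Adv. Stud. Pure Math. **70**, 2016; arXiv:1202.4200.

[F2] O. Fujino, *Foundations of the minimal model program*, MSJ Memoirs **35**, 2017.

[F3] O. Fujino, *Fundamental properties of basic slc-trivial fibrations I*, Publ. Res. Inst. Math. Sci. **58** (2022); arXiv:1804.11134.

[FF] O. Fujino and T. Fujisawa, *Variations of mixed Hodge structure and semipositivity theorems*, Publ. Res. Inst. Math. Sci. **50** (2014), 589–661.

[FL1] O. Fujino and H. Liu, *On normalization of quasi-log canonical pairs*, Proc. Japan Acad. Ser. A **94** (2018); arXiv:1711.10060.

[FL2] O. Fujino and H. Liu, *Quasi-log canonical pairs are Du Bois*, J. Algebraic Geom. **31** (2022); arXiv:1804.11138.

[H] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. **79** (1964), 109–326.

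[KK] J. Kollár and S. J. Kovács, *Log canonical singularities are Du Bois*, J. Amer. Math. Soc. **23** (2010), 791–813.

[Kol1] J. Kollár, *Higher direct images of dualizing sheaves I, II*, Ann. of Math. **123** (1986), 11–42, and **124** (1986), 171–202.

[Kol2] J. Kollár, *Singularities of the minimal model program*, with the collaboration of S. Kovács, Cambridge Tracts in Math. **200**, 2013.

[Kov1] S. J. Kovács, *Rational, log canonical, Du Bois singularities: on the conjectures of Kollár and Steenbrink*, Compositio Math. **118** (1999), 123–133.

[Kov2] S. J. Kovács, *A characterization of rational singularities*, Duke Math. J. **102** (2000), 187–191.

[P] S. G. Park, *Du Bois complex and extension of forms beyond rational singularities*, arXiv:2311.15159.

[St] The Stacks Project Authors, *The Stacks Project*.
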